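\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Ord}{{\cal O}}

\begin{document}

\begin{titlepage}

\vspace*{2.5cm}

\begin{center}
{\Large \bf The Three-Photon Ward Identity and the Pauli-Villars
Chern-Simons Term in Lorentz- and CPT-Violating Electrodynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2.5ex}

\centerline{\bf Abstract}

\bigskip

We classify the gauge-invariant Pauli-Villars regularizations of the one-loop
photon amplitudes in minimal Lorentz- and CPT-violating QED, working to all
orders in the Lorentz-violating coefficients. The regulator fields share the
kinetic term of the physical fermion, but their number, weights, and
dimension-three couplings are arbitrary. Under symmetric integration, the
amplitudes are all finite and transverse if and only if three sum rules hold.
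One of these comes from the three-photon vertex, and for almost every kinetic
term it forces the Chern-Simons coefficient induced by a gapped fermion to
vanish. For chirality-preserving kinetic terms, this happens precisely when the
left- and right-handed fermions have different light cones, however small the
difference. For the conventional kinetic term with an axial vector background,
we find all the allowed coefficients for every number of regulator fields. The
two values found previously are the endpoints of an interval that is forbidden
with two regulator fields and allowed with three.

\end{titlepage}

\newpage

Polarized light from cosmological sources shows no sign of the birefringence
that would be produced by a Chern-Simons term
${\cal L}_{CS}=\frac{1}{2}(k_{CS})_{\mu}\epsilon^{\mu\alpha\beta\gamma}
F_{\alpha\beta}A_{\gamma}$, so $k_{CS}$ must be extraordinarily
small~\cite{cfj}. Once Lorentz and CPT invariance are broken, this is hard to
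understand. A gauge transformation leaves the integral of ${\cal L}_{CS}$
unchanged, and one would therefore expect any CPT violation among the charged
fermions to induce such a term.

The general renormalizable Lorentz-violating couplings of one charged fermion
are contained in~\cite{ck,klp}
\begin{equation}
\label{eq-L}
{\cal L}=-\frac{1}{4}F^{\mu\nu}F_{\mu\nu}
+\bar{\psi}\left[\Gamma^{\mu}(i\partial_{\mu}-eA_{\mu})-M\right]\psi ,
\end{equation}
where $\gamma^{0}\Gamma^{\mu}$ and $\gamma^{0}M$ are constant Hermitian
$4\times4$ matrices. Most work has concerned the case
$\Gamma^{\mu}=\gamma^{\mu}$, $M=m+\slashed{b}\gamma_{5}$, which we shall call
the $b$ theory. There, symmetric integration with the exact propagator gives
$\Delta k_{CS}=\frac{3e^{2}}{16\pi^{2}}b$~\cite{jk,pv1,chung}, but other
prescriptions give other values, and the Ward identity for the self-energy does
not choose among them~\cite{pv2}. The coefficient does vanish if $b$ is promoted
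to a field that can carry momentum~\cite{cg,bonneau}, as happens when the
Lorentz violation is spontaneous~\cite{alt19}. For a constant background,
however, this is an additional requirement.

Altschul~\cite{alt04} observed that a Pauli-Villars field~\cite{pauli} may be
given its own axial vector $b_{M}$. He evaluated the $\Ord(b^{2})$ part of the
zero-momentum self-energy for $|b^{2}|\ll m^{2}$ and found that its cancellation
requires $b_{M}=\pm b$. This leaves two possibilities, $\Delta k_{CS}=0$ and
$\Delta k_{CS}=\frac{3e^{2}}{8\pi^{2}}b$. The conventional choice $b_{M}=b$ was
examined further in~\cite{bct}. An analysis of the surface terms in the
self-energy, to all orders in $b$ when $m=0$, confirmed that transversality
leaves $\Delta k_{CS}$ undetermined~\cite{ssnh}. The Ward identities of the full
theory (\ref{eq-L}), including the one for the three-photon vertex, have been
studied at first order in the Lorentz violation~\cite{klp,fg,vcs}.

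We shall take up the idea of giving the regulator its own couplings, and we
shall determine exactly what gauge invariance demands of them. We treat the full
theory (\ref{eq-L}), with any number of regulator fields and external photons,
and we make no expansion in the Lorentz violation. The outcome is a set of three
necessary and sufficient sum rules, together with an exact formula for
$\Delta k_{CS}$. For almost every $\Gamma^{\mu}$, these allow only
$\Delta k_{CS}=0$, even though the backgrounds remain strictly constant. The
constraint responsible comes from the three-photon vertex. It cannot be seen in
the $b$ theory, where Furry's theorem removes that vertex, and it restricts the
regulators' axial vectors only from second order in the Lorentz violation
onward.

The amplitudes will be defined by Wick rotation. We put $k_{0}=ik_{4}$ and
$\Gamma^{4}=i\Gamma^{0}$, so that $\Gamma\cdot k=\Gamma^{\mu}k_{\mu}$ keeps its
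form, $g^{\mu\nu}$ becomes $-\delta^{\mu\nu}$, and $k^{2}=-|k|^{2}$. Repeated
indices are summed whatever their positions, and from now on
$\partial^{\mu}=\partial/\partial k_{\mu}$. Angle brackets denote the average
over Euclidean unit vectors $n$. We use a representation in which the matrices
$\gamma\cdot n$ are unitary, and we assume that
\begin{equation}
\label{eq-bound}
\|(\Gamma-\gamma)\cdot n\|<\sin\frac{\pi}{8}\approx0.38
\qquad\mbox{for all $n$}
\end{equation}
in the operator norm. This is the only smallness assumption on $\Gamma^{\mu}$.
It implies that each of the four eigenvalues of
$(\gamma\cdot n)^{-1}\Gamma\cdot n$ has a phase smaller than $\pi/8$ in
magnitude. Since $\det(\gamma\cdot n)=1$, the quartic
$Q(k)=\det(\Gamma\cdot k)$ obeys
\begin{equation}
\label{eq-ReQ}
{\rm Re}\,Q(n)>0 .
\end{equation}

We call a fermion gapped if $G(k)=(\Gamma\cdot k-M)^{-1}$ exists for every
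Euclidean $k$. The matrix $\gamma\cdot k-m$ is $\sqrt{|k|^{2}+m^{2}}$ times a
unitary one. Hence a fermion with $M=m+Y$ is gapped whenever
$\|Y\|<m[1-\sin(\pi/8)]$, which covers the physical regime. The sum rules will
not require the physical fermion to be gapped. By (\ref{eq-bound}),
$B=\gamma^{0}\Gamma^{0}$ is positive, so
$\gamma^{0}G^{-1}=B^{1/2}[ik_{4}-h(\vec{k})]B^{1/2}$ with $h$ Hermitian. On a
bounded region, the integral of $\|G\|$ over $k_{4}$ is then at most a constant
times $1+|\log|\det h||$. The logarithm of a nonzero polynomial is locally
integrable, and therefore so is $G$. By Fubini's theorem, the loop integrands
are locally integrable for almost all external momenta. In the gapless case,
our statements refer to those momenta.

A Pauli-Villars regulator consists of finitely many gapped fields
$j=1,2,\ldots$ with nonzero real weights $\eta_{j}$. They have the same charge
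and the same $\Gamma^{\mu}$ as the physical fermion, which we label by $j=0$,
with $\eta_{0}=1$ and $M_{0}=M$. All sixteen real parameters in each of the
other matrices $M_{j}$ are free. The $N$-photon amplitude is
\begin{align}
\Pi^{\mu_{1}\cdots\mu_{N}}=-e^{N}\lim_{\Lambda\to\infty}\sum_{\rm orderings}
&\int_{|k|<\Lambda}\frac{d^{4}k}{(2\pi)^{4}}\sum_{j}\eta_{j}\,
\tr\big[\Gamma^{\mu_{1}}G_{j}(k+s+p_{1})\nonumber\\
&\times\Gamma^{\mu_{2}}G_{j}(k+s+p_{1}+p_{2})\cdots
\Gamma^{\mu_{N}}G_{j}(k+s)\big],
\label{eq-Pi}
\end{align}
where the sum runs over the $(N-1)!$ cyclic orderings of the photons. The
spherical region implements symmetric integration, as in~\cite{jk,alt04}. The
routing $s$ is the same for all $j$, but it may be chosen freely for each
diagram, and none of our results will depend on it. We call the regulator gauge
invariant if, for every $N\geq2$, the limit exists and is transverse in each
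photon momentum.

The behavior of the integrands at large $k$ is governed by
$R(k)=(\Gamma\cdot k)^{-1}$ and by
\begin{equation}
\label{eq-L12}
\bar{M}=\sum_{j}\eta_{j}M_{j},\qquad L_{1}=-\tr(R\bar{M}),\qquad
L_{2}=-\frac{1}{2}\sum_{j}\eta_{j}\,\tr(RM_{j}RM_{j}).
\end{equation}
The functions $L_{1}$ and $L_{2}$ are homogeneous in $k$, of degrees $-1$ and
$-2$. Expanding $\log\det G_{j}^{-1}=\log Q+\tr\log(1-RM_{j})$, we have
\begin{equation}
\label{eq-J}
J^{\mu}(k)\equiv\sum_{j}\eta_{j}\,\tr(\Gamma^{\mu}G_{j})
=\partial^{\mu}\Big[\sum_{j}\eta_{j}\log Q+L_{1}+L_{2}\Big]+\Ord(|k|^{-4}).
\end{equation}
The series converges for large $|k|$ and may be differentiated term by term,
with $\partial^{\nu}G_{j}=-G_{j}\Gamma^{\nu}G_{j}$.

Two elementary formulas will account for all the surface terms. Suppose that $f$
is locally integrable and that $f=f_{3}+\Ord(|k|^{-4})$ at large $k$, with
$f_{3}$ smooth and homogeneous of degree $-3$. Shifting the argument of $f$ only
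displaces the boundary of the ball, so
\begin{equation}
\label{eq-shift}
\lim_{\Lambda\to\infty}\int_{|k|<\Lambda}\frac{d^{4}k}{(2\pi)^{4}}
\left[f(k+a)-f(k+a')\right]
=\frac{1}{8\pi^{2}}(a-a')_{\mu}\langle n_{\mu}f_{3}\rangle .
\end{equation}
Also, if $f$ is smooth and homogeneous of degree $\ell$, Gauss's theorem on a
spherical shell gives
\begin{equation}
\label{eq-parts}
\langle\partial^{\mu}f\rangle=(\ell+3)\langle n_{\mu}f\rangle .
\end{equation}

The first sum rule is the familiar one. The self-energy has the integrand
\begin{equation}
F^{\mu\nu}(k;p)=\sum_{j}\eta_{j}\,
\tr\left[\Gamma^{\mu}G_{j}(k+p)\Gamma^{\nu}G_{j}(k)\right],
\end{equation}
which equals
$-\sum_{j}\eta_{j}\,\partial^{\mu}\partial^{\nu}\log Q+\Ord(|k|^{-3})$. Because
$k_{\mu}\partial^{\mu}\log Q=4$, the Euclidean trace of the cut-off self-energy
is $\frac{e^{2}}{2\pi^{2}}\Lambda^{2}\sum_{j}\eta_{j}+\Ord(\Lambda)$. Finiteness
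thus requires
\begin{equation}
\label{eq-rule0}
\sum_{j}\eta_{j}=0,
\end{equation}
which we assume henceforth. The leading term of a trace with $r$ propagators is
the same for every $j$, so the weighted sum of such traces is now
$\Ord(|k|^{-r-1})$. In particular, Taylor's theorem gives
\begin{equation}
\label{eq-F}
F^{\mu\nu}(k-p/2;p)=-\partial^{\mu}J^{\nu}(k)
+\frac{1}{2}\varepsilon_{\sigma\mu\nu\rho}\,w_{\sigma}(k)\,p_{\rho}
+\Ord(|p|^{2}|k|^{-5}),
\end{equation}
where $\varepsilon$ is the Euclidean alternating symbol and
\begin{equation}
\label{eq-w}
w_{\sigma}=\frac{1}{3}\varepsilon_{\sigma\mu\nu\rho}\sum_{j}\eta_{j}\,
\tr(\Gamma^{\mu}G_{j}\Gamma^{\nu}G_{j}\Gamma^{\rho}G_{j})=\Ord(|k|^{-4}).
\end{equation}

For $N\geq4$, nothing more is needed. The integrals converge absolutely. When
one leg is contracted with its momentum $q$, the identity
\begin{equation}
\label{eq-ward}
G_{j}(k-q)\,(\Gamma\cdot q)\,G_{j}(k)=G_{j}(k-q)-G_{j}(k)
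\end{equation}
turns each diagram into a difference of two loops with $N-1$ propagators. As in
ordinary QED, these cancel in pairs in the sum over orderings, up to shifts of
$k$. They are $\Ord(|k|^{-4})$, so by (\ref{eq-shift}) the shifts have no
effect.

For $N=3$, the shifts do matter. Let the photons with indices $\mu$, $\nu$, and
$\rho$ carry momenta $p_{1}$, $p_{2}$, and $q=-p_{1}-p_{2}$, and let the two
diagrams have routings $s$ and $s'$. By (\ref{eq-ward}), the contraction of
their combined integrand with $q_{\rho}$ is
\begin{align}
&\left[F^{\mu\nu}(k+s'+p_{2};p_{1})-F^{\mu\nu}(k+s;p_{1})\right]\nonumber\\
&\qquad+\left[F^{\mu\nu}(k+s-q;-p_{2})-F^{\mu\nu}(k+s'+p_{2};-p_{2})\right].
\end{align}
According to (\ref{eq-J}) and (\ref{eq-F}), the term of degree $-3$ in
$F^{\mu\nu}$ is $-\partial^{\mu}\partial^{\nu}L_{1}$, whatever the external
momentum. The shifts in the two brackets therefore add. Their sum is $-q$, from
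which the routings have dropped out, and we obtain the exact relation
\begin{equation}
\label{eq-ward3}
q_{\rho}\Pi^{\mu\nu\rho}=-\frac{e^{3}}{8\pi^{2}}q_{\rho}T^{\mu\nu\rho},\qquad
T^{\mu\nu\rho}=\langle n_{\rho}\partial^{\mu}\partial^{\nu}L_{1}\rangle .
\end{equation}
Two applications of (\ref{eq-parts}) give
\begin{equation}
\label{eq-T3}
T^{\mu\nu\rho}=8\langle n_{\mu}n_{\nu}n_{\rho}L_{1}\rangle
-2\left\langle(\delta_{\mu\nu}n_{\rho}+\delta_{\nu\rho}n_{\mu}
+\delta_{\rho\mu}n_{\nu})L_{1}\right\rangle ,
\end{equation}
whose trace is $T^{\mu\mu\rho}=-4\langle n_{\rho}L_{1}\rangle$. So the vertex is
transverse exactly when all the moments
$\langle n_{\mu}n_{\nu}n_{\rho}L_{1}\rangle$ vanish.

These twenty conditions force $L_{1}$ to vanish identically. By Cramer's rule,
$L_{1}=C(k)/Q(k)$, where $C$ is a homogeneous cubic. On the real sphere, the
complex conjugate $C^{*}$ is also a homogeneous cubic, so the vanishing of the
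moments implies
\begin{equation}
0={\rm Re}\,\langle C^{*}L_{1}\rangle
=\left\langle|C|^{2}\,\frac{{\rm Re}\,Q}{|Q|^{2}}\right\rangle .
\end{equation}
In view of (\ref{eq-ReQ}), $C=0$. The three-photon Ward identity is thus
equivalent to the second sum rule,
\begin{equation}
\label{eq-rule1}
\tr\left[(\Gamma\cdot k)^{-1}\bar{M}\right]=0\qquad\mbox{for all $k\neq0$}.
\end{equation}
When this holds, the vertex is also finite. Up to terms of $\Ord(|k|^{-5})$, the
sum of its two integrands equals its value at zero external momenta, and that
value is $\partial^{\mu}\partial^{\nu}J^{\rho}=\Ord(|k|^{-5})$.

There remains the self-energy. Equation (\ref{eq-ward}) gives
$p_{\mu}F^{\mu\nu}(k;p)=J^{\nu}(k)-J^{\nu}(k+p)$, and $J^{\nu}$ now begins with
$\partial^{\nu}L_{2}$. Hence
\begin{equation}
\label{eq-ward2}
p_{\mu}\Pi^{\mu\nu}=\frac{e^{2}}{8\pi^{2}}p_{\mu}T^{\mu\nu},\qquad
T^{\mu\nu}=\langle n_{\mu}\partial^{\nu}L_{2}\rangle
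=\left\langle(2n_{\mu}n_{\nu}-\delta_{\mu\nu})L_{2}\right\rangle .
\end{equation}
Since $T^{\mu\mu}=-2\langle L_{2}\rangle$, transversality is equivalent to the
third sum rule,
\begin{equation}
\label{eq-rule2}
\sum_{j}\eta_{j}\left\langle n_{\mu}n_{\nu}\,\tr(RM_{j}RM_{j})\right\rangle=0 .
\end{equation}
We must still check that the self-energy is finite. Because $F^{\mu\nu}$ is now
$\Ord(|k|^{-4})$, the routing is immaterial, and we may use (\ref{eq-F}) outside
a fixed large ball. The remainder there is integrable, and the first term is a
total derivative whose surface term has a finite limit. The same is true of the
second term. Indeed, $\partial^{\sigma}w_{\sigma}$ is proportional to the totally
antisymmetrized trace of four factors $\Gamma^{\mu}G_{j}$, which vanishes because
a cyclic permutation of four objects is odd. Consequently,
\begin{equation}
\label{eq-div}
w_{\sigma}=\partial^{\tau}(k_{\sigma}w_{\tau}),
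\end{equation}
and $k_{\sigma}w_{\tau}$ begins at degree $-3$. This completes the
classification. {\em A Pauli-Villars regulator is gauge invariant if and only if
it satisfies the sum rules (\ref{eq-rule0}), (\ref{eq-rule1}), and
(\ref{eq-rule2}).}

We may now extract the Chern-Simons term. Suppose that the sum rules hold and
that the physical fermion is gapped. Then (\ref{eq-F}) and (\ref{eq-div}) are
valid for all $k$, with the remainder bounded for small $p$ by a constant times
$|p|^{2}(1+|k|)^{-5}$. The first term in (\ref{eq-F}) integrates to a multiple
of $T^{\mu\nu}=0$. The second integrates to a surface term, to which only the
part of $w_{\sigma}$ of degree $-4$ contributes. We find that part by inserting
$G_{j}=R+RM_{j}R+\cdots$ into (\ref{eq-w}), and the result is
\begin{equation}
\label{eq-PiCS}
\Pi^{\mu\nu}(p)=-2\varepsilon_{\sigma\mu\nu\rho}\,
\kappa_{\sigma}(\bar{M})\,p_{\rho}+\Ord(|p|^{2}),
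\end{equation}
with the linear map
\begin{equation}
\label{eq-kappa}
\kappa_{\sigma}(X)=\frac{e^{2}}{32\pi^{2}}\,\varepsilon_{\tau\mu\nu\rho}
\left\langle n_{\sigma}n_{\tau}\,
\tr(XR\Gamma^{\mu}R\Gamma^{\nu}R\Gamma^{\rho}R)\right\rangle .
\end{equation}
The first term of (\ref{eq-PiCS}) is the Wick-rotated vertex of ${\cal L}_{CS}$,
so $\Delta k_{CS}=\kappa(\bar{M})$ exactly. (The overall sign depends on the
orientation convention, which we fix below.) The vector $w_{\sigma}$ is the
winding number density that is familiar from the topological theory of Fermi
points, where its connection with the Chern-Simons term is well
known~\cite{kv}.

Let $K$ be the real vector space of matrices $X$, with $\gamma^{0}X$ Hermitian,
for which $\tr[R(k)X]$ vanishes identically. The second sum rule says that
$\bar{M}\in K$. Conversely, every $X\in K$ occurs as the $\bar{M}$ of some
gauge-invariant regulator. To see this, take the fields
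\begin{equation}
\label{eq-example}
\begin{array}{c|cccc|cc}
M_{j} & M & M+m_{*} & M+2m_{*} & M+3m_{*} & m_{*}\pm X/2 & 2m_{*}\pm X/2\\
\hline
\eta_{j} & 1 & -3 & 3 & -1 & \pm2 & \mp1
\end{array}
\end{equation}
with both signs included. All seven regulator fields are gapped when $m_{*}$ is
large. Each of the two groups has $\sum\eta_{j}=0$ and
$\sum\eta_{j}M_{j}\otimes M_{j}=0$, while $\sum\eta_{j}M_{j}$ is zero for the
first group and $X$ for the second. Thus {\em the Chern-Simons coefficients that
a gapped fermion can induce with a gauge-invariant regulator are precisely the
vectors in $\kappa(K)$.} For a gapless fermion, we may apply the calculation
leading to (\ref{eq-PiCS}) to the difference between two gauge-invariant
regularizations, from which the physical field cancels. So $\kappa(K)$ is the
full ambiguity in that case as well.

The size of $K$ is a question of algebra. The numerator of $\tr(RX)$ is a linear
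combination of the sixteen cofactors of $\Gamma\cdot k$, with the entries of $X$
as its coefficients. The cofactors lie in the twenty-dimensional space of cubic
forms, and if they are linearly independent, then $K=0$. Their generic
independence can be deduced from the resolution of Gulliksen and
Neg{\aa}rd~\cite{gn}, but it is also easy to verify directly. Consider
\begin{equation}
\begin{pmatrix}
k_{1}&y_{1}&0&0\\ 0&k_{2}&y_{2}&0\\ 0&0&k_{3}&y_{3}\\ y_{4}&0&0&k_{4}
\end{pmatrix},\qquad y_{i}=k_{i+2}+\lambda k_{i+3},
\end{equation}
with the indices taken modulo four and not summed. Up to signs, the cofactors
are
\begin{equation}
k_{i+1}k_{i+2}k_{i+3},\qquad y_{i}k_{i+2}k_{i+3},\qquad
y_{i}y_{i+1}k_{i+3},\qquad y_{i}y_{i+1}y_{i+2}.
\end{equation}
As $\lambda\to0$, the first three families tend to twelve distinct monomials,
none of which has the form $k_{i}^{2}k_{i+2}$. From each member of the fourth
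family we may subtract a member of the first, obtaining
\begin{equation}
\frac{y_{i}y_{i+1}y_{i+2}-k_{i+2}k_{i+3}k_{i}}{\lambda}\longrightarrow
k_{i}^{2}k_{i+2}+k_{i+3}^{2}k_{i}+k_{i+1}k_{i+2}k_{i+3}.
\end{equation}
Each of these four limits contains its own new monomial $k_{i}^{2}k_{i+2}$. The
sixteen cofactors are therefore independent for small $\lambda\neq0$.

It follows that some $16\times16$ minor of the cofactors' coefficient matrix is
a nonzero polynomial in the entries of the $\Gamma^{\mu}$. The Hermitian
matrices are a real form of the complex ones, so this polynomial remains nonzero
when $\gamma^{0}\Gamma^{\mu}$ is required to be Hermitian. Its zeros form a
closed set of measure zero, and we have reached our principal conclusion.
{\em For every $\Gamma^{\mu}$ obeying (\ref{eq-bound}), outside a closed set of
measure zero, gauge invariance requires $\bar{M}=0$. Every gauge-invariant
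Pauli-Villars regulator then gives}
\begin{equation}
\label{eq-zero}
\Delta k_{CS}=0
\end{equation}
{\em for every gapped fermion, whatever its dimension-three couplings.}

The kinetic terms that descend directly from the minimal standard model
extension preserve chirality~\cite{ck}. They have the form
\begin{equation}
\label{eq-cd}
\Gamma^{\mu}=\gamma^{\mu}+c^{\nu\mu}\gamma_{\nu}
+d^{\nu\mu}\gamma_{\nu}\gamma_{5},
\end{equation}
and they belong to the exceptional set, so they need separate treatment. Let
$\sigma_{\pm}^{\mu}$ be the $2\times2$ blocks of $\gamma^{0}\gamma^{\mu}$ on
which $\gamma_{5}=\pm1$. Then $\gamma^{0}\Gamma\cdot k$ is block diagonal, with
blocks $\sigma_{\pm}\cdot(E_{\pm}k)$, where $E_{\pm}=1+c\pm d$. The two
chiralities have the light cones $Q_{\pm}(k)\equiv(E_{\pm}k)^{2}=0$.

The matrices $E_{\pm}$ are invertible. Indeed, for a complex vector $u$ of
Hermitian length $|u|\neq0$, we have $\|\sigma_{\pm}\cdot u\|\geq|u|$, whereas
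(\ref{eq-bound}) gives
$\|(\Gamma-\gamma)\cdot u\|\leq\sqrt{2}\sin(\pi/8)|u|<|u|$. The same holds as
$c$ and $d$ are scaled to zero, so $\det E_{\pm}>0$. We can therefore write the
diagonal blocks of any Hermitian $\gamma^{0}X$ as
$\sigma_{\pm}\cdot(E_{\pm}u_{\pm})$, with unique real Minkowski vectors
$u_{\pm}$. The off-diagonal blocks, which include the ordinary mass, drop out of
any trace that is linear in $X$. In such a trace, $X$ acts as the translation
$k\to k-u_{\pm}$ of each chirality. In particular,
\begin{equation}
\label{eq-RX}
\tr(RX)=\frac{u_{+}\cdot\partial Q_{+}}{Q_{+}}
+\frac{u_{-}\cdot\partial Q_{-}}{Q_{-}} .
\end{equation}

To evaluate $\kappa$, we first compute (\ref{eq-w}) for a single block
$\sigma_{\pm}\cdot k$. At $k=(0,0,0,1)$, this only involves
$\tr(\sigma^{1}[\sigma^{2},\sigma^{3}])=4i$, and rotational covariance then gives
$w_{\sigma}=\pm4k_{\sigma}/|k|^{4}$. We fix the orientation by choosing the
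signs this way. A linear change of variables shows that the block
$\sigma_{\pm}\cdot(E_{\pm}k)$ has $w_{\sigma}=\phi_{\pm}k_{\sigma}$, with
$\phi_{\pm}=\pm4\det E_{\pm}/Q_{\pm}^{2}$. The translation changes this by
$-u_{\pm}\cdot\partial(\phi_{\pm}k_{\sigma})$, and (\ref{eq-parts}) gives
$\langle n_{\sigma}n_{\tau}\partial^{\rho}(\phi_{\pm}k_{\tau})\rangle
=\langle(n_{\sigma}n_{\rho}-\delta_{\sigma\rho})\phi_{\pm}\rangle$. Therefore
\begin{equation}
\label{eq-kappacd}
\kappa(X)=\frac{e^{2}}{8\pi^{2}}\left(Z^{+}u_{+}-Z^{-}u_{-}\right),\qquad
Z^{\pm}_{\sigma\rho}=\det E_{\pm}
\left\langle\frac{\delta_{\sigma\rho}-n_{\sigma}n_{\rho}}{Q_{\pm}(n)^{2}}
\right\rangle .
\end{equation}
As a check, $c=d=0$ and $X=m+\slashed{b}\gamma_{5}$ give $Z^{\pm}=\frac{3}{4}$
and $u_{\pm}=\pm b$. Then $\kappa=\frac{3e^{2}}{16\pi^{2}}b$, which is the value
obtained in~\cite{jk,pv1,chung}.

There are now just two cases. The quadratic forms $Q_{\pm}$ are nondegenerate,
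hence irreducible. If they are not proportional, the vanishing of (\ref{eq-RX})
requires $Q_{\pm}$ to divide the linear form $u_{\pm}\cdot\partial Q_{\pm}$. This
forces $u_{+}=u_{-}=0$, so that $\kappa(K)=0$. If instead the $Q_{\pm}$ are
proportional, (\ref{eq-RX}) vanishes exactly when $u_{-}=-u_{+}$, and then
$\kappa=\frac{e^{2}}{8\pi^{2}}(Z^{+}+Z^{-})u_{+}$. Each $-Q_{\pm}(n)$ is a
product of two of the eigenvalues that entered (\ref{eq-ReQ}), so
${\rm Re}\,Q_{\pm}^{-2}>0$. Hence ${\rm Re}\,(u^{\dagger}Z^{\pm}u)>0$ for all
$u\neq0$, and $Z^{+}+Z^{-}$ is invertible. It maps real Minkowski vectors to
real ones, because $n_{4}\to-n_{4}$ conjugates $Q_{\pm}(n)$. So {\em for a gapped
fermion with the kinetic term (\ref{eq-cd}), gauge invariance forces
$\Delta k_{CS}=0$ if the two chiralities have different light cones, and it
permits every four-vector $\Delta k_{CS}$ if they have the same one.} At leading
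order, the cones differ when $d^{\mu\nu}$ has a symmetric traceless part.

The $b$ theory belongs to the second case, and we may ask how much of its
ambiguity is available with a given number of regulator fields. Take $b\neq0$
and $M_{j}=m_{j}+\slashed{b}_{j}\gamma_{5}$, with $m_{j}>m$ for $j\geq1$, and
write $\bar{b}=\sum_{j}\eta_{j}b_{j}$. The second sum rule is automatic. From
$\det G_{j}^{-1}=(k^{2}-m_{j}^{2}-b_{j}^{2})^{2}
+4[k^{2}b_{j}^{2}-(k\cdot b_{j})^{2}]$, we read off
\begin{equation}
L_{2}=\sum_{j}\eta_{j}\left[\frac{2(b_{j}^{2}-m_{j}^{2})}{k^{2}}
-\frac{4(k\cdot b_{j})^{2}}{(k^{2})^{2}}\right].
\end{equation}
Returning to Minkowski components, we find that (\ref{eq-ward2}) becomes
\begin{equation}
\label{eq-wardb}
p_{\mu}\Pi^{\mu\nu}=-\frac{e^{2}}{24\pi^{2}}\,p_{\mu}\sum_{j}\eta_{j}
\left[2b_{j}^{\mu}b_{j}^{\nu}+g^{\mu\nu}(b_{j}^{2}-3m_{j}^{2})\right].
\end{equation}
The $b$-dependent part agrees with the second-order result of~\cite{alt04}.
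Taking the trace of the tensor in (\ref{eq-wardb}) and substituting back, we can
write the third sum rule as
\begin{equation}
\label{eq-ruleb}
\sum_{j}\eta_{j}b_{j}^{\mu}b_{j}^{\nu}
=\frac{1}{2}g^{\mu\nu}\sum_{j}\eta_{j}m_{j}^{2}.
\end{equation}
With one or two regulator fields, the left-hand side has rank at most three, so
both sides must vanish. One field is then insufficient, since it would need
$m_{1}=m$. The condition $b_{M}=\pm b$ is what remains if the Lorentz-invariant
mass term in (\ref{eq-wardb}) is subtracted separately.

With two regulator fields, the relation
$\eta_{1}(m_{1}^{2}-m^{2})+\eta_{2}(m_{2}^{2}-m^{2})=0$ shows that the weights
have opposite signs. We may take $\eta_{1}=-(1+\alpha)$ and $\eta_{2}=\alpha>0$,
and the masses can then be made as large as we wish. The remaining condition is
\begin{equation}
b^{\mu}b^{\nu}+\alpha b_{2}^{\mu}b_{2}^{\nu}=(1+\alpha)b_{1}^{\mu}b_{1}^{\nu}.
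\end{equation}
Contracting twice with any real vector orthogonal to $b_{1}$ gives a vanishing
sum of squares. The three vectors are therefore parallel, $b_{j}=\beta_{j}b$,
and $\bar{b}=\xi b$ with $\xi=1-(1+\alpha)\beta_{1}+\alpha\beta_{2}$. The
condition $1+\alpha\beta_{2}^{2}=(1+\alpha)\beta_{1}^{2}$ is identical to
\begin{equation}
(\xi-1)^{2}=1+\alpha(1+\alpha)(\beta_{1}-\beta_{2})^{2},
\end{equation}
and $\xi$ and $\beta_{1}-\beta_{2}$ are independent coordinates on the
$(\beta_{1},\beta_{2})$ plane. For a gapped fermion, {\em the coefficients
attainable with two regulator fields are thus exactly}
\begin{equation}
\Delta k_{CS}=\xi\,\frac{3e^{2}}{16\pi^{2}}\,b,\qquad
\xi\leq0\quad\mbox{or}\quad\xi\geq2 .
\end{equation}
The two values of~\cite{alt04} are the endpoints, which are reached when
$b_{1}=b_{2}$. The value $\xi=1$ of~\cite{jk} lies at the center of the
forbidden interval.

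A third regulator field removes this restriction. Choose
$(\eta_{1},\eta_{2},\eta_{3})=(-1,-1,1)$, with
$m_{1}^{2}=m_{2}^{2}=m^{2}+m_{*}^{2}$ and $m_{3}^{2}=m^{2}+2m_{*}^{2}$, and let
$(b_{1},b_{2},b_{3})=(-b,-b',b')$. Both sides of (\ref{eq-ruleb}) vanish for any
$b'$, and $\bar{b}=2(b+b')$ is an arbitrary four-vector. In the $b$ theory, then,
a nonzero induced coefficient need not be accompanied by a photon mass or by any
other loss of gauge invariance at one loop. This agrees with the analysis of the
self-energy in~\cite{ssnh}, and it shows that the contrary remark
in~\cite{alt19} does not apply to these regulators.

It is instructive to see how all of these nonzero values are lost when a small
symmetric traceless $d^{\mu\nu}$ is turned on. The self-energy gives no sign of
trouble. Chirality forbids a cross term between $m_{j}$ and $b_{j}$ in $L_{2}$,
so a regulator with $\sum\eta_{j}m_{j}^{2}=0$ and
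$\sum\eta_{j}b_{j}^{\mu}b_{j}^{\nu}=0$ still satisfies the third sum rule.
However, (\ref{eq-RX}), with $c=0$ and $u_{\pm}=\pm E_{\pm}^{-1}\bar{b}$, gives
\begin{equation}
L_{1}=-\frac{4\,\bar{b}_{\mu}d^{\mu\nu}k_{\nu}}{k^{2}}
+\frac{8(\bar{b}\cdot k)\,k_{\mu}d^{\mu\nu}k_{\nu}}{(k^{2})^{2}}+\Ord(d^{3}).
\end{equation}
The averages of two, four, and six factors of $n$ are the sums over pairings
divided by $4$, $24$, and $192$. Using these in (\ref{eq-T3}), we find
\begin{equation}
q_{\rho}\Pi^{\mu\nu\rho}=-\frac{e^{3}}{12\pi^{2}}\,q_{\rho}
\left(\bar{b}^{\mu}d^{\nu\rho}+\bar{b}^{\nu}d^{\rho\mu}
+\bar{b}^{\rho}d^{\mu\nu}\right)+\Ord(d^{3}).
\end{equation}
The vector $\bar{b}$ that produces the Chern-Simons term also produces a term
proportional to $(\bar{b}\cdot A)\,d^{\mu\nu}A_{\mu}A_{\nu}$ in the effective
Lagrange density. This term is not gauge invariant, and no choice of routing can
remove it.

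When there are two light cones, no one metric is singled out to define symmetric
integration. The vanishing of $\Delta k_{CS}$ does not depend on that choice.
Replacing the ball in (\ref{eq-Pi}) by a centered ellipsoid amounts to a real
linear change of the Euclidean momentum. Such a change preserves
(\ref{eq-ReQ}), so the second sum rule is unaltered. In the generic case and in
the case of distinct light cones, that sum rule eliminates the part of
$w_{\sigma}$ of degree $-4$ before any angular average is taken.

Our conclusions do have a definite scope. They concern the one-loop amplitudes
of a single fermion species, or of several species regulated separately. They
also depend on the regulator fields sharing the kinetic term of the physical
field, as they do in~\cite{pauli,alt04}. One could append the second group of
fields in (\ref{eq-example}), giving it the kinetic matrices $\gamma^{\mu}$ and
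an axial $X$, and so shift $k_{CS}$ at will. Such a group cancels none of the
physical fermion's divergences. It plays the role of a finite Chern-Simons
counterterm, which gauge invariance can never forbid~\cite{pv2}.

We have found that three sum rules characterize the gauge-invariant
Pauli-Villars regulators of minimal Lorentz-violating QED, and that the induced
Chern-Simons coefficient is exactly linear in the weighted sum of the
dimension-three couplings. In the $b$ theory, the resulting ambiguity is
continuous. It covers two half-lines with two regulator fields and all
four-vectors with three. This freedom is exceptional, however. For almost every
kinetic term, and for every chirality-preserving one with two distinct light
cones, the three-photon Ward identity removes it, and the only coefficient that
a gapped fermion can induce is zero.

\end{document}
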